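\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sub}[1]{\par\medskip\noindent\textbf{#1}\hspace*{0.5em}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Arg}{Arg}
\newcommand{\Hh}{\hat H}
\newcommand{\UF}{\mathcal U_F}
\newcommand{\UK}{\mathcal U_K}
\newcommand{\BF}{\mathcal B_F}
\newcommand{\inv}{^{-1}}

\title{A short proof of the family index formulas\\ for Fredholm extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
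\noindent
Prokhorova expressed the $K^0$ index of a family of abstract boundary value problems,
and the $K^1$ index of a self-adjoint family, through the boundary conditions and the Cauchy data spaces.
We give a shorter proof of both formulas, under the same assumptions and over an arbitrary parameter space.
The $K^0$ formula is read off from one triangular matrix.
For the $K^1$ formula we write the Cayley transform as a product of two unitaries.
Once the second factor has been deformed to a compact perturbation of the identity,
the first factor can be contracted along its logarithm.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\sub{Extension pairs.}
Throughout the paper $X$ is an arbitrary topological space.
Hilbert spaces are complex and separable, and $H$ and $\Hh$ are infinite-dimensional.
We write $P_E$ for the orthogonal projection onto a closed subspace $E$.
A family $(E_x)_{x\in X}$ is \emph{continuous} if $P_{E_x}$ is norm continuous in $x$.
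A family of closed operators is \emph{graph continuous} if its family of graphs is continuous.
The subscript $x$ is usually suppressed.

An \emph{extension pair} consists of closed densely defined operators $A\subset A'$ on $H$.
Let $\Gamma\subset\Gamma'$ be their graphs.
We identify the \emph{space of boundary values} $\dom A'/\dom A$ with
\[ V=\Gamma'\ominus\Gamma\subset H\oplus H, \]
so that the quotient map $\gamma$ becomes the orthogonal projection $\Gamma'\to V$.
A \emph{boundary condition} is a closed subspace $L\subset V$.
Its \emph{realization} $A_L$ is the operator with the graph $\Gamma\oplus L$,
and $L$ is called Fredholm or self-adjoint when $A_L$ is so.
The \emph{Cauchy data space} is
\[ C=\gamma(\ker A')\subset V. \]
The extension pair is \emph{Fredholm} if $A$ and $A'$ have closed ranges
and both $\ker A$ and $\coker A'$ are finite-dimensional.

\sub{The index formulas.}
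We prove the two main theorems of Prokhorova's paper \cite{P2}.
The indices occurring in them are defined in Sections \ref{sec:K0} and \ref{sec:K1}.

\begin{Thm}\label{Thm:A}
Suppose that Fredholm extension pairs $A_x\subset A'_x$ depend graph continuously on $x\in X$
and that $\ker A_x$ and $\coker A'_x$ have locally constant dimensions.
Then for every continuous family $L$ of Fredholm boundary conditions,
$(L,C)$ is a continuous family of Fredholm pairs in $V$, and
\[ \ind A_L=\ind_V(L,C)+[\ker A]-[\coker A']\in K^0(X). \]
\end{Thm}

For a closed densely defined symmetric operator $A$ one takes $A'=A^*$.
The form $\langle A^*\xi,\eta\rangle-\langle\xi,A^*\eta\rangle$ then makes $V$ a symplectic space.

\begin{Thm}\label{Thm:B}
Suppose that semi-Fredholm symmetric operators $A_x$ depend graph continuously on $x\in X$
and that $\ker A_x$ has locally constant dimension.
Then for every continuous family $L$ of Fredholm self-adjoint boundary conditions,
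$(L,C)$ is a continuous family of Fredholm Lagrangian pairs in $V$, and
\[ \ind A_L=\ind_V(L,C)\in K^1(X). \]
\end{Thm}

Our argument never uses that $\Gamma$ and $\Gamma'$ are graphs.
It therefore also gives the formulas of \cite{P2} for pairs of subspaces.
See Theorems \ref{thm:K0} and \ref{thm:K1}.

\sub{Earlier proofs.}
When $X$ is a point, Theorem \ref{Thm:A} is \cite[Theorem B.28]{BGS}.
When $X$ is a circle, Theorem \ref{Thm:B} equates a spectral flow with a Maslov index;
see \cite{BF,BZ} for formulas of this type.

The proof in \cite{P2} moves the horizontal subspace $M=H\oplus 0$ while keeping $\gamma(M\cap\Gamma')$ fixed.
It first establishes a Fredholm criterion and the continuity of the map $M\mapsto\gamma(M\cap\Gamma')$
on transversal subspaces.
It then identifies the fibers of this map with Banach spaces,
once for arbitrary subspaces and once for Lagrangian ones.
Nonzero $\ker A$ and $\coker A'$ are treated by a further reduction, to operators on Hilbert bundles.
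A second proof of Theorem \ref{Thm:A} given there applies to compact $X$.

Ivanov approached the self-adjoint case through boundary triplets.
He uses a product formula for Cayley transforms, an invertible reference extension,
and the passage from one boundary triplet to another.
See \cite[Section 12]{I1} and \cite[Sections 2 and 5]{I2}.
According to \cite{P2}, a result essentially equivalent to Theorem \ref{Thm:B}
is deduced in \cite{I3} from \cite[Theorem 5.1]{I2}.
We know the preprint \cite{I3} only from this description.

\sub{The present proof.}
In suitable orthogonal decompositions, $A_L$ is a triangular matrix.
Its diagonal entries are the zero map $\ker A\to\coker A'$, an isomorphism,
and, up to an isomorphism, the projection of $L$ to
\[ N=V\ominus C. \]
This gives Theorem \ref{Thm:A}, and shows at the same time that $A_L$ is Fredholm exactly when $(L,C)$ is.

In the self-adjoint case we compare $A_L$ with the particular extension $A_N$.
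Their Cayley transforms satisfy
\[ \kappa(A_L)=\kappa(A_N)\,(1\oplus w), \]
where $w$ is the very unitary that defines $\ind_V(L,C)$.
We deform the boundary condition until $w-1$ is compact.
From then on the second factor has no influence on Fredholmness, so the first factor can be deformed on its own.
It is null-homotopic, because $\ker A_N=\ker A$ has locally constant dimension.
This gives Theorem \ref{Thm:B}.

Thus we need no description of the space of transversal subspaces, no boundary triplets,
and no reduction to the case of injective $A$.

\sub{Sources of the ideas.}
The passage to graphs and the verification that $C$ is Lagrangian follow \cite{P2}.
The product formula is a form of von Neumann's extension theory \cite[Section X.1]{RS},
and its use for the family index is due to Ivanov \cite{I1,I2}.
Deforming a unitary to a compact perturbation of the identity is a technique going back to
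Atiyah and Singer \cite{AS}; see also \cite[Lemma 6.1]{KL}.
Sections \ref{sec:Gr}, \ref{sec:K0}, and \ref{sec:K1} contain only definitions and standard general facts,
with proofs included for the convenience of the reader.
The contribution of this note is the argument of Sections \ref{sec:pairs} and \ref{sec:Lpairs},
in particular the use of $A_N$ as the reference extension and the order of the two deformations.
From \cite{P2} we take the definitions but none of the results.

\section{Grassmannian}\label{sec:Gr}

Let $E$ and $F$ be continuous families of closed subspaces of fixed Hilbert spaces.
A family of bounded operators $T\colon E\to F$ is called continuous if $TP_E$ is norm continuous.
Products, adjoints, and inverses of continuous families of operators are continuous.
So are orthogonal sums and orthogonal differences of continuous families of subspaces.

\begin{lem}\label{lem:cont}
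Let $T\colon E\to F$ be a continuous family of operators with closed ranges.
If one of $\dim\ker T$ and $\dim\coker T$ is finite and locally constant,
then $\ker T$ and $\ran T$ are continuous families.
\end{lem}

\begin{proof}
Since $\ker T^*=F\ominus\ran T$ and $\ran T^*=E\ominus\ker T$, it suffices to treat the case of the kernel.
The nonnegative operator $S=T^*T\oplus 1$ on $E\oplus E^\perp$ has closed range, and $\ker S=\ker T$.
Given $y\in X$, choose $\varepsilon>0$ such that $S_y$ has no spectrum in $(0,\varepsilon]$.
For $x$ near $y$, the spectral projection $Q_x$ of $S_x$ for $[0,\varepsilon)$ is continuous in $x$
and has rank $\dim\ker T_y=\dim\ker T_x$.
Its range contains $\ker T_x$ and hence equals $\ker T_x$.
Thus $Q=P_{\ker T}$ is continuous, and so is $P_{\ran T}=T(S+Q)\inv T^*P_F$.
\end{proof}

\section{$K^0$ index}\label{sec:K0}

\sub{Bounded operators.}
As in \cite{P2}, $K^0(X)$ is the group of homotopy classes of maps from $X$
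to the space $\BF$ of bounded Fredholm operators on $H$, with addition given by the direct sum.

Let $T\colon E\to F$ be a continuous family of Fredholm operators.
The unitary group of $H$ is contractible in the norm topology \cite{Ku}.
Hence the bundles $E\oplus H$ and $F\oplus H$, which are pulled back from metrizable Grassmannians,
have trivializations, unique up to homotopy.
The index of $T$ is the class of $T\oplus 1$ in these trivializations.
It is homotopy invariant and additive under direct sums.
It vanishes on invertible families and does not change under composition with them.
For families $K$ and $K'$ of finite-dimensional subspaces, the zero map $K\to K'$ has index $[K]-[K']$.

\sub{Fredholm pairs.}
Let $L$ and $M$ be closed subspaces of a Hilbert space $V$,
and let $p$ be the orthogonal projection of $V$ onto $V\ominus M$.
Then
\begin{equation}\label{eq:p}
\ker(p|_L)=L\cap M \quad\text{and}\quad L+M=p(L)\oplus M.
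\end{equation}
The pair $(L,M)$ is \emph{Fredholm} if $L\cap M$ has finite dimension and $L+M$ is closed of finite codimension.
By \eqref{eq:p}, this means that the operator $p|_L\colon L\to V\ominus M$ is Fredholm.

Taking graphs is a homotopy equivalence from $\BF$ to the space of closed subspaces of $H\oplus H$
forming a Fredholm pair with $H\oplus 0$ \cite[Theorem A]{P1}.
On this basis, the index of a continuous family of Fredholm pairs $(L,M)$
in a continuous family of spaces $V$ is defined in \cite{P2} in three steps.
\begin{enumerate}
\item Add the constant pair $(0\oplus H,\,H\oplus 0)$ in $H\oplus H$.
\item By a continuous family of unitaries, identify the ambient space with $H\oplus H$
and the second subspace with $H\oplus 0$.
\item Deform the first subspace, through Fredholm pairs, to the graph of a family $T\colon X\to\BF$,
and put $\ind_V(L,M)=\ind T$.
\end{enumerate}
The index of a graph continuous family $B$ of Fredholm operators with graphs $\Gamma_B$ is
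$\ind B=\ind(\Gamma_B,H\oplus 0)$.
We use the definition in the following familiar form.

\begin{prop}\label{prop:pair}
$\ind_V(L,M)=\ind\,(p|_L\colon L\to V\ominus M)$.
\end{prop}

\begin{proof}
The first step adds an identity operator to $p|_L$, the second composes it with unitaries,
and the third changes it by a homotopy.
None of them affects its index.
If $M=H\oplus 0$ and $L$ is the graph of $T$,
then $T$ is the composition of the isomorphism $\xi\mapsto(\xi,T\xi)$ with $p|_L$.
\end{proof}

\section{Index formula for Fredholm pairs}\label{sec:pairs}

Let $M$ and $\Gamma\subset\Gamma'$ be continuous families of closed subspaces of $\Hh$. Put
\[ V=\Gamma'\ominus\Gamma,\qquad C=P_V(M\cap\Gamma'),\qquad K=M\cap\Gamma,\qquad K'=(M+\Gamma')^\perp, \]
and assume that
\begin{equation}\label{eq:hyp}
\begin{gathered}
M+\Gamma \text{ and } M+\Gamma' \text{ are closed,}\\
\dim K \text{ and } \dim K' \text{ are finite and locally constant.}
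\end{gathered}
\end{equation}

\begin{thm}\label{thm:K0}
Under assumption \eqref{eq:hyp} the following hold.
\begin{enumerate}
\item[(1)] $C$ is a continuous family of closed subspaces of $V$.
\item[(2)] At each point of $X$ and for each closed $L\subset V$, the pair $(\Gamma\oplus L,M)$ is Fredholm in $\Hh$
if and only if $(L,C)$ is Fredholm in $V$. Moreover,
\[ \dim\bigl((\Gamma\oplus L)\cap M\bigr)=\dim K+\dim(L\cap C). \]
\item[(3)] If $L$ is a continuous family for which these pairs are Fredholm, then
\[ \ind_{\Hh}(\Gamma\oplus L,M)=\ind_V(L,C)+[K]-[K']\in K^0(X). \]
\end{enumerate}
\end{thm}

\begin{proof}
Let $p\colon\Hh\to M^\perp$ be the orthogonal projection.
By \eqref{eq:p} and \eqref{eq:hyp}, the operators $p|_\Gamma$ and $p|_{\Gamma'}$ have closed ranges.
The first has kernel $K$ and the second has cokernel $K'$.
By Lemma \ref{lem:cont}, the family $K$ and all three summands in
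\[ M^\perp=K'\oplus R\oplus E,\qquad\text{where } R=p(\Gamma),\quad E=p(\Gamma')\ominus R, \]
are continuous.

Consider $q=P_E\,p|_V\colon V\to E$.
It is surjective, because $p(\Gamma')=R+p(V)$.
A vector $v\in V$ lies in $\ker q$ if and only if $pv\in p(\Gamma)$,
that is, $v+g\in M$ for some $g\in\Gamma$.
Hence $\ker q=C$, and Lemma \ref{lem:cont} gives (1).
It also follows that $q$ restricts to an isomorphism $c\colon N\to E$, where $N=V\ominus C$.

Let $a\colon\Gamma\ominus K\to R$ be the isomorphism given by $p$.
Put $b=P_R\,p|_L$ and $T=P_N|_L\colon L\to N$.
As an operator from $K\oplus(\Gamma\ominus K)\oplus L$ to $K'\oplus R\oplus E$,
\[
p|_{\Gamma\oplus L}
=\begin{pmatrix}0&0&0\\0&a&b\\0&0&cT\end{pmatrix}
=\begin{pmatrix}1&0&0\\0&a&0\\0&0&c\end{pmatrix}
\begin{pmatrix}0&0&0\\0&1&0\\0&0&T\end{pmatrix}
\begin{pmatrix}1&0&0\\0&1&a\inv b\\0&0&1\end{pmatrix}.
\]
The outer factors are invertible.
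The middle one is the direct sum of the zero map $K\to K'$, an identity, and $T$.
Now $p|_{\Gamma\oplus L}$ and $T$ are the operators attached in Section \ref{sec:K0}
to the pairs $(\Gamma\oplus L,M)$ and $(L,C)$, so (2) follows from \eqref{eq:p}.
If $L$ is continuous, then so are all three factors, and (3) follows from Proposition \ref{prop:pair}.
\end{proof}

\sub{Proof of Theorem \ref{Thm:A}.}
Take $\Hh=H\oplus H$ and $M=H\oplus 0$, and let $\Gamma$, $\Gamma'$ be the graphs of $A$, $A'$.
Then $M+\Gamma=H\oplus\ran A$ and $M+\Gamma'=H\oplus\ran A'$, while
\[ K=\ker A\oplus 0,\qquad K'=0\oplus(\ran A')^\perp,\qquad M\cap\Gamma'=\ker A'\oplus 0. \]
So \eqref{eq:hyp} holds and $C$ is the Cauchy data space.
Since $\ind A_L=\ind(\Gamma\oplus L,M)$, the assertion is Theorem \ref{thm:K0}. \qed

\section{$K^1$ index}\label{sec:K1}

\sub{Unitary operators.}
Let $\UF$ be the space of unitaries $u$ for which $1+u$ is Fredholm,
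that is, $-1$ is not in the essential spectrum of $u$.
Let $\UK\subset\UF$ be the group of unitaries for which $u-1$ is compact.
For unitaries on $H$ this inclusion is a homotopy equivalence \cite[Theorem C]{P1}, and
\[ K^1(X)=[X,\UK]=[X,\UF]. \]
The class of a map $u\colon X\to\UF$ is denoted by $\ind u$.
It does not change when $u$ is conjugated by a continuous family of unitaries
or when an identity is added as a direct summand.

If $w\in\UF$ acts on a continuous family of subspaces $E\subset H$,
then $\ind w$ is the index of $1\oplus w$ on $E^\perp\oplus E=H$.
In \cite{P2} one trivializes $E\oplus H$ instead.
Trivializing $E^\perp\oplus H$ as well shows that the two conventions agree.

\begin{lem}\label{lem:def}
Let $u\colon X\to\UF$ be continuous.
\begin{enumerate}
\item[(1)] There is a homotopy $u_t\colon X\to\UF$ from $u_0=u$ to a map $u_1\colon X\to\UK$
such that every vector fixed by $u$ is fixed by all $u_t$.
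\item[(2)] If $\dim\ker(1+u)$ is locally constant, then $u$ is homotopic in $\UF$ to the constant map $1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r$ be the norm of $u-1$ modulo compact operators.
It is a continuous function on $X$.
It equals the maximum of $|z-1|$ on the essential spectrum of $u$, so $r<2$.
For $0\le t\le 1$ and $|\theta|\le\pi$ put
\[ f_{t,r}(e^{i\theta})=e^{i(1-t\varphi)\theta},\qquad\text{where}\quad
\varphi=\min\Bigl\{1,\ \frac{2-|e^{i\theta}-1|}{2-r}\Bigr\}. \]
Since $\varphi=0$ at $\theta=\pm\pi$, this is a continuous map of the circle to itself.
It depends continuously on $(t,r)$ in the uniform norm.
Hence $u_t=f_{t,r}(u)$ is norm continuous in $(t,x)$, and $u_0=u$.
The map $f_{t,r}$ sends only $-1$ to $-1$, so $u_t\in\UF$.
It fixes $1$, so $u_t$ fixes the vectors fixed by $u$.
Finally, $f_{1,r}=1$ on the essential spectrum of $u$, so $u_1-1$ is compact.

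(2) By Lemma \ref{lem:cont}, the projection $Q$ onto $\ker(1+u)$ is continuous.
The operator $u'=u+2Q$ is unitary.
Moreover, $1+u'$ is normal, Fredholm, and injective, hence invertible.
So $h=\Arg u'+\pi Q$ is continuous, where $\Arg$ takes values in $(-\pi,\pi)$.
We have $h=h^*$, $\|h\|\le\pi$, and $e^{ih}=u$.
For $0\le t<1$ the spectrum of $e^{ith}$ misses $-1$, so $e^{ith}$ is the required homotopy.
\end{proof}

\sub{Lagrangian pairs.}
Let $J$ be a skew-adjoint unitary on a Hilbert space $\Lambda$.
It defines the symplectic form $\omega(\xi,\eta)=\langle J\xi,\eta\rangle$.
The annihilator of a subspace $S$ is $S^\omega=(JS)^\perp$.
The subspace is \emph{isotropic} if $S\subset S^\omega$ and \emph{Lagrangian} if $S=S^\omega$.

Put $\Lambda^\pm=\ker(J\mp i)$.
A closed subspace $L$ is Lagrangian exactly when the symmetry $2P_L-1$ anticommutes with $J$, that is,
\begin{equation}\label{eq:PL}
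P_L=\frac12\begin{pmatrix}1&u_L^*\\u_L&1\end{pmatrix}\quad\text{on }\Lambda^+\oplus\Lambda^-
\end{equation}
for a unitary $u_L\colon\Lambda^+\to\Lambda^-$.
Then $L$ is the graph of $u_L$, the operator $u_L$ depends continuously on $L$, and $u_{L^\perp}=-u_L$.
For Lagrangian subspaces $L$ and $M$ define a unitary on $\Lambda^+$ by
\[ U(L,M)=-u_M\inv u_L. \]
By \eqref{eq:PL}, the projection $P_{M^\perp}$ takes $\xi+u_L\xi$ to $\eta-u_M\eta$,
where $2\eta=(1+U(L,M))\xi$.
So \eqref{eq:p} gives
\begin{equation}\label{eq:U}
\begin{gathered}
(L,M)\text{ is Fredholm}\iff U(L,M)\in\UF,\\
\dim(L\cap M)=\dim\ker(1+U(L,M)).
\end{gathered}
\end{equation}
For a continuous family of Fredholm Lagrangian pairs one defines
\[ \ind_\Lambda(L,M)=\ind U(L,M)\in K^1(X). \]
This also applies to pairs in a continuous family of $J$-invariant subspaces $V\subset\Lambda$,
since the projections $P_{V^\pm}=P_VP_{\Lambda^\pm}$ are then continuous.

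\sub{Self-adjoint operators.}
On $\Lambda=H\oplus H$ take $J(\xi,\eta)=(\eta,-\xi)$.
Then $\Lambda^\pm=\{(\xi,\pm i\xi)\}$, and on the graph of $A^*$ the form $\omega$
is the one from the Introduction.\footnote{These are the eigenspaces and the boundary form used in \cite{P2},
although the matrix printed there is that of $-J$.}
The annihilator of the graph of a closed densely defined operator is the graph of its adjoint.
Identify $\Lambda^\pm$ with $H$ by the first coordinate.
For self-adjoint $B$, the components of $(\xi,B\xi)$ in $\Lambda^\pm$ are $\mp\frac i2(B\pm i)\xi$.
Since $u_{H\oplus0}=1$, we get
\[ U(\Gamma_B,H\oplus 0)=(B-i)(B+i)\inv=\kappa(B). \]
The index of a graph continuous family $B$ of Fredholm self-adjoint operators
is by definition the index of its Cayley transform $\kappa(B)$. Thus
\begin{equation}\label{eq:sa}
\ind B=\ind(\Gamma_B,H\oplus 0)\in K^1(X).
\end{equation}

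\section{Index formula for Fredholm Lagrangian pairs}\label{sec:Lpairs}

We keep the notation of Section \ref{sec:pairs} and assumption \eqref{eq:hyp}.
Suppose in addition that $(\Hh,J)$ is symplectic, $M$ is Lagrangian, $\Gamma$ is isotropic,
and $\Gamma'=\Gamma^\omega$.

The subspace $V=(\Gamma\oplus J\Gamma)^\perp$ is $J$-invariant, and $\Gamma$ is Lagrangian in $V^\perp$.
Hence $L$ is Lagrangian in $V$ if and only if $\Gamma\oplus L$ is Lagrangian in $\Hh$. In this case
\begin{equation}\label{eq:vN}
u_{\Gamma\oplus L}=u_\Gamma\oplus u_L\quad\text{on }\ \Hh^+=(V^\perp)^+\oplus V^+.
\end{equation}
The subspace $C$ is Lagrangian.
Indeed, $\Gamma\oplus C=\Gamma+(M\cap\Gamma')$, and $M\cap\Gamma'$ is the annihilator
of the closed subspace $M+\Gamma$, so
\[ (\Gamma\oplus C)^\omega=\Gamma'\cap(M+\Gamma)=(M\cap\Gamma')+\Gamma=\Gamma\oplus C. \]

\begin{thm}\label{thm:K1}
Let $L$ be a continuous family of Lagrangian subspaces of $V$ such that the pairs $(L,C)$ are Fredholm. Then
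\[ \ind_{\Hh}(\Gamma\oplus L,M)=\ind_V(L,C)\in K^1(X). \]
\end{thm}

\begin{proof}
The family $N=V\ominus C$ is continuous by Theorem \ref{thm:K0}(1).
It is Lagrangian, with $u_N=-u_C$. Put
\[ W=U(\Gamma\oplus N,M). \]
The pair $(N,C)$ is Fredholm and $N\cap C=0$.
By Theorem \ref{thm:K0}(2) and \eqref{eq:U}, $W\in\UF$ and $\dim\ker(1+W)=\dim K$.
For every Lagrangian $L'\subset V$ we have $u_{L'}=u_N\,U(L',C)$, so \eqref{eq:vN} gives
\begin{equation}\label{eq:prod}
U(\Gamma\oplus L',M)=-u_M\inv(u_\Gamma\oplus u_{L'})=W\,\bigl(1\oplus U(L',C)\bigr).
\end{equation}
Put $w=U(L,C)$. We have to show that $W(1\oplus w)$ and $1\oplus w$ are homotopic in $\UF$.

First we deform $w$.
Lemma \ref{lem:def}(1), applied to $1\oplus w$, gives a homotopy of the form $1\oplus w_t$ in $\UF$,
with $w_0=w$ and $w_1-1$ compact.
Let $L_t\subset V$ be the graph of $u_Nw_t$.
Then $U(L_t,C)=w_t$, so the pair $(L_t,C)$ is Fredholm.
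By Theorem \ref{thm:K0}(2), so is $(\Gamma\oplus L_t,M)$.
By \eqref{eq:prod}, this means that $W(1\oplus w_t)\in\UF$ for all $t$.

Next we deform $W$.
Lemma \ref{lem:def}(2) gives a homotopy $W_s$ in $\UF$ from $W$ to $1$.
The unitary $W_s(1\oplus w_1)$ differs from $W_s$ by a compact operator, so it also lies in $\UF$.

Altogether we have homotopies in $\UF$
\[ W(1\oplus w)\ \simeq\ W(1\oplus w_1)\ \simeq\ 1\oplus w_1\ \simeq\ 1\oplus w. \qedhere \]
\end{proof}

\sub{Proof of Theorem \ref{Thm:B}.}
A semi-Fredholm operator has closed range and a finite-dimensional kernel or cokernel.
For symmetric $A$ we have $\ker A\subset(\ran A)^\perp$, so $\ker A$ is finite-dimensional in either case.
By the closed range theorem, $\ran A^*=(\ker A)^\perp$.
The graph $\Gamma$ of $A$ is isotropic, and the graph $\Gamma'=(J\Gamma)^\perp$ of $A^*$ is continuous.
As in the proof of Theorem \ref{Thm:A}, assumption \eqref{eq:hyp} holds for the Lagrangian subspace $M=H\oplus 0$,
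and $C$ is the Cauchy data space.
Since $A_L$ is self-adjoint, $L$ is Lagrangian.
Since $A_L$ is Fredholm, the pair $(L,C)$ is Fredholm by Theorem \ref{thm:K0}(2).
Now \eqref{eq:sa} and Theorem \ref{thm:K1} give
$\ind A_L=\ind(\Gamma\oplus L,M)=\ind_V(L,C)$. \qed

\begin{rem}
The same argument gives a relative formula when $\dim\ker A_x$ jumps and $C$ may be discontinuous.
Let $N$ be any continuous family of Lagrangian subspaces of $V$ such that $u_N+u_C$ is compact at every point.
This is no restriction on $N$ if $V$ is finite-dimensional. Then
\[ \ind A_L=\ind A_N+\ind_V(L,V\ominus N). \]
Indeed, \eqref{eq:prod} holds with $V\ominus N$ in place of $C$, and $U(L',V\ominus N)-U(L',C)$ is compact.
Since Theorem \ref{thm:K0}(2) is a pointwise statement, $W\in\UF$ and the deformation of $w$ works as before.
Now deform $W$ by part (1) of Lemma \ref{lem:def} instead of part (2).
Both factors end up in the group $\UK$, whose multiplication induces the addition in $K^1(X)$.
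\end{rem}

\end{document}
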